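\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem~\ref{thm:A}}
\newtheorem*{theoremB}{Theorem~\ref{thm:B}}
\newtheorem*{theoremC}{Theorem~\ref{thm:C}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hM}{\widehat M}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}

\title{Existence and dimension of injective non-conical limit points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
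Let $G$ be a word-hyperbolic group with a non-elementary convergence action on $Z$ and a Cannon--Thurston map $i\colon\partial G\to Z$. Jeon, Kapovich, Leininger and Ohshika found a non-conical limit point with a single preimage whenever $i$ is non-injective and there are no accidental parabolics. We show that such points exist if and only if the action is geometrically infinite, and that there is then a Cantor set of them. Existence holds for equivariant maps between convergence actions of an arbitrary group. We also compute the Hausdorff and packing dimensions of the corresponding subset of $\partial G$, in terms of critical exponents of unbounded parabolic subgroups. As an application of the method we settle a problem of I.~Kapovich: the Cannon--Thurston lamination and the preimage of the non-conical limit set have dimension zero exactly when all parabolic subgroups are virtually cyclic.
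\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Beardon and Maskit \cite{BeMa}, a Kleinian group is geometrically finite precisely when each of its limit points is conical or bounded parabolic. This condition makes sense for any convergence action, where it serves as the definition of geometric finiteness. A basic geometrically infinite example is the fiber group of a closed fibered hyperbolic $3$-manifold. Cannon and Thurston \cite{CT} showed that its limit set is a continuous equivariant image of the circle. We study maps of this kind in the following generality.

\begin{defn}\label{D:CT}
Let a group $G$ act as a non-elementary convergence group on compact metrizable spaces $M$ and $Z$, the action on $M$ being minimal. A \emph{Cannon--Thurston map} is a continuous $G$-equivariant map $i\colon M\to Z$.
\end{defn}

The standard case is that of a word-hyperbolic group $G$ with $M=\partial G$. The definition also covers the maps from relative boundaries constructed by Mj for finitely generated Kleinian groups \cite{Mj}.

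A conical limit point in $Z$ has only one preimage \cite{K95,LLR,Ger12}. Jeon, Kapovich, Leininger and Ohshika proved that the converse fails \cite[Theorem C]{JKLO}: if $G$ is word-hyperbolic, no infinite order element is parabolic on $Z$, and $i\colon\partial G\to Z$ is not injective, then some non-conical limit point has exactly one preimage. Their hypothesis on parabolics cannot simply be deleted, as the map from $\partial G$ to the boundary of a relatively hyperbolic structure on $G$ shows. We determine exactly when such points exist, and how large a set they form.

Write $\Lambda\subseteq Z$ for the limit set, $N\subseteq\Lambda$ for the set of non-conical limit points, and $W\subseteq N$ for the set of those that are not bounded parabolic. Thus the action is geometrically infinite if and only if $W\ne\varnothing$. In that case $N$ is uncountable. This was shown by Bishop \cite{Bis} for Kleinian groups, by M.~Kapovich and Liu \cite{KL} in pinched negative curvature, by C.~Yang and W.~Yang \cite{YY} for Gromov-hyperbolic spaces, and recently by C.~Yang \cite{Yang} for all convergence actions. The last paper introduces the \emph{orbit uniform metric} $\Delta(z,z')=\sup_{g\in G}d(gz,gz')$, which is complete on $W$. These statements concern the action on $Z$ alone. Our first theorem adds control of the preimages.

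\begin{theor}\label{thm:A}
Let $i\colon M\to Z$ be a Cannon--Thurston map, and suppose that the action on $Z$ is geometrically infinite. Then $\{z\in W: |i^{-1}(z)|=1\}$ is a dense $G_\delta$ in $(W,\Delta)$, and every nonempty open subset of $\Lambda$ contains a Cantor set of such points.
\end{theor}

Here $G$ need not be hyperbolic or finitely generated, and parabolics are allowed. For hyperbolic groups the hypothesis is also necessary.

\begin{cor}\label{cor:iff}
Let $G$ be word-hyperbolic and let $i\colon\partial G\to Z$ be a Cannon--Thurston map. A non-conical limit point with exactly one preimage exists if and only if the action on $Z$ is geometrically infinite.
\end{cor}

To measure the size of these sets, let the word-hyperbolic group $G$ act properly and cocompactly by isometries on a proper geodesic space $X$ with basepoint $o$. Give $\partial G=\partial X$ a visual metric comparable to $e^{-\alpha(x|y)_o}$. Put $|g|=d_X(o,go)$. For a subgroup $P\le G$, and for $Y=N$ or $Y=W$, put
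\[
\omega(P)=\limsup_{t\to\infty}\frac1t\log\#\{g\in P:|g|\le t\},\qquad
\omega_Y=\sup\{\omega(G_p): p\in Y\text{ is parabolic}\}.
\]
Here $G_p$ is the stabilizer of $p$, and $\sup\varnothing=0$. So $\omega_N$ involves all parabolic points and $\omega_W$ only the unbounded ones. The \emph{Cannon--Thurston lamination} is $L_i=\{(x,y):x\ne y,\ i(x)=i(y)\}$, and $\End(L_i)$ is its projection to $\partial G$. Throughout, $\dim$ stands for either Hausdorff or packing dimension, with $\dim\varnothing=0$.

\begin{theor}\label{thm:B}
Let $G$ be word-hyperbolic and let $i\colon\partial G\to Z$ be a Cannon--Thurston map. Then
\[
\dim\End(L_i)=\dim i^{-1}(N)=\omega_N/\alpha,\qquad \dim L_i=2\omega_N/\alpha .
\]
\end{theor}

I.~Kapovich asked whether these three sets have Hausdorff dimension zero \cite[Problem 10.5]{Kap}. Motivated by the theorem of Birman and Series \cite{BS}, he proved this for $L_i$ and $\End(L_i)$ when $G$ is the fiber of the mapping torus of an atoroidal fully irreducible automorphism of a free group. A non-elementary parabolic subgroup easily forces positive dimension. Theorem~\ref{thm:B} says that nothing else does.

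\begin{cor}\label{cor:zero}
The sets $L_i$, $\End(L_i)$ and $i^{-1}(N)$ have dimension zero if and only if the stabilizer of every parabolic point is virtually cyclic. This holds if there are no accidental parabolics, in particular for hyperbolic subgroups of hyperbolic groups. It also holds for discrete actions on $\mathbb H^n$.
\end{cor}

Our main result gives the size of the set discovered in \cite{JKLO}. Let $\cI$ be the set of $x\in\partial G$ such that $i(x)$ is non-conical and $i^{-1}(i(x))=\{x\}$.

\begin{theor}\label{thm:C}
Let $G$ be word-hyperbolic and let $i\colon\partial G\to Z$ be a Cannon--Thurston map. Then
\[
\dim\cI=\dim i^{-1}(W)=\omega_W/\alpha .
\]
\end{theor}

In particular, under the hypotheses of \cite[Theorem C]{JKLO}, the set $\cI$ is uncountable but has dimension zero. Appendix~\ref{s:example} gives an action for which its dimension is positive. All dimensions here are taken in $\partial G$. For the different question of the dimension of $N$ in the boundary of a target space, see Mj and W.~Yang \cite{MY}.

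Theorem~\ref{thm:A} follows by a Baire category argument from Proposition~\ref{prop:approx}. That proposition is a pointwise form of results of \cite{Yang}, which build on Gerasimov \cite{Ger09}; we include a short proof. The main new ingredient is Theorem~\ref{thm:entropy}, which says that an ergodic measure of positive entropy on $L_i$ must charge the fiber over a parabolic point. It gives the upper bounds in Theorems~\ref{thm:B} and~\ref{thm:C}. (Minsky and Wang \cite{MW} study invariant measures on $L_i$ from another viewpoint, that of distortion.) For the lower bound in Theorem~\ref{thm:C} we splice loxodromic segments into rays at sparse times, an idea related to the constructions in \cite{Bis,JKLO,MY}.

\section{Definitions and basic facts}

\subsection{Convergence groups}
We refer to \cite{Tu94,Tu98,Bow99} for the following material. Let $G$ act by homeomorphisms on a compact metrizable space $Z$. A sequence $(g_n)$ of distinct elements \emph{collapses from $a$ to $b$} if $g_n\to b$ uniformly on compact subsets of $Z\setminus\{a\}$. In a \emph{convergence action}, every sequence of distinct elements has a collapsing subsequence. The points $b$ that arise form the \emph{limit set} $\Lambda$, and the action is \emph{non-elementary} if $|\Lambda|>2$. Then $\Lambda$ is infinite and is the unique minimal nonempty closed invariant set.

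An element $f$ of infinite order is \emph{parabolic} if it has one fixed point. Otherwise it is \emph{loxodromic}: it has exactly two fixed points $f^\pm$, and $f^nz\to f^+$ for $z\ne f^-$. If $(g_n)$ collapses from $a$ to $b\ne a$, then $g_n$ is loxodromic for large $n$. When $G$ is word-hyperbolic, parabolic elements are called \emph{accidental parabolics}.

\begin{defn}[Types of limit points]
A point $z$ is \emph{conical} if some sequence $(g_n)$ collapses from $z$ to a point $b$ while $g_nz$ converges to a point other than $b$. It is \emph{parabolic} if $G_z$ is infinite and contains no loxodromic. It is \emph{bounded parabolic} if in addition $G_z$ acts cocompactly on $\Lambda\setminus\{z\}$.
\end{defn}

Fixed points of loxodromics are conical, and parabolic points are not \cite[Theorem 3A]{Tu98}. Thus a point is parabolic exactly when it is non-conical and has infinite stabilizer.

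\begin{conv}
All actions are non-elementary. The image of a Cannon--Thurston map is $\Lambda$, and the type of a limit point depends only on the action on $\Lambda$. We therefore assume from now on that $Z=\Lambda$.
\end{conv}

The set $\hZ=G\sqcup Z$ has a compact metrizable topology extending that of $Z$, in which $G$ is open, dense and discrete, and for which the left action of $G$ is a convergence action \cite[Proposition 8.3.1]{Ger12}. Fix a compatible metric $d$ on $\hZ$. For $a,b\in Z$ and $y_n\in\hZ$, the convergence property reads:
\begin{equation}\label{eq:conv}
\text{if } g_n\to b,\ \ g_n^{-1}\to a,\ \text{ and $(y_n)$ does not accumulate at $a$, then } g_ny_n\to b .
\end{equation}
The same applies to $\hM=G\sqcup M$, which is the Gromov compactification when $M=\partial G$.

\subsection{Cannon--Thurston maps}
The facts below are known; for (3) see \cite[Proposition 7.5.2]{Ger12} and \cite[Theorem A]{JKLO}.

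\begin{lem}\label{lem:basic}
Let $i\colon M\to Z$ be a Cannon--Thurston map.
\begin{enumerate}
\item A point $z\in Z$ is non-conical if and only if $d(g,gz)\to0$ as $g$ leaves every finite subset of $G$. In that case $G_z$ can accumulate in $\hZ$ only at $z$.
\item The identity of $G$ extends $i$ to a continuous map $\hM\to\hZ$.
\item A conical point has exactly one preimage.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:conv}, a sequence collapsing to $b$ converges to $b$ in $\hZ$. So for conical $z$ the quantity $d(g,gz)$ does not tend to $0$. Conversely, if it does not, we can find distinct $g_n$ with $g_n\to b$, $g_n^{-1}\to a$ and $g_nz\to c\ne b$. Then $a=z$ by \eqref{eq:conv}, so $z$ is conical. The last assertion holds because $gz=z$ for $g\in G_z$.

(2) Let $g_n\to x\in M$. Passing to a subsequence, assume that $g_n\to b$ in $\hZ$, and that $g_n^{-1}$ tends to $a$ in $\hM$ and to $a'$ in $\hZ$. Choose $y\in M$ with $y\ne a$ and $i(y)\ne a'$. Then $i(x)=\lim i(g_ny)=\lim g_ni(y)=b$.

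(3) Suppose that $z$ has two preimages, and let $g_n\to b\in M$ and $g_n^{-1}\to a$ in $\hM$. One of the preimages differs from $a$, so $g_nz\to i(b)$. By (2), $d(g_n,g_nz)\to0$. Every sequence of distinct elements has such a subsequence, so $z$ is non-conical by (1).
\end{proof}

Suppose now that $G$ is word-hyperbolic and $M=\partial G$. An infinite subgroup $P$ contains an element of infinite order, so its limit set $\partial P\subseteq\partial G$ has at least two points. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:fiber}
\partial G_p\subseteq i^{-1}(p)\quad\text{and}\quad |i^{-1}(p)|\ge2\qquad\text{for every parabolic point }p .
\end{equation}

\subsection{Dimension}
For hyperbolic spaces and visual metrics see \cite{BH}. A subgroup $P$ of a word-hyperbolic group has $\omega(P)>0$ exactly when it is non-elementary, that is, neither finite nor virtually cyclic. Let $E_R(P)\subseteq\partial P$ be the set of endpoints of geodesic rays from $o$ that stay in the $R$-neighborhood of $Po$. We use the following form of the theorem of Bishop and Jones \cite{BJ}; see \cite[Theorem 1.2.1]{DSU}.

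\begin{prop}\label{prop:BJ}
If $P\le G$ is non-elementary, then $\sup_R\dim_HE_R(P)=\omega(P)/\alpha$.
\end{prop}

Hausdorff and packing dimension are countably stable, and $\dim_H\le\dim_P\le\overline{\dim}_B$, where the last is the upper box dimension. Elements of $G$ act on $\partial G$ by bi-Lipschitz maps.

\section{The orbit uniform metric}

For $u\in G$ and $x,y\in\hZ$ write $d_u(x,y)=d(u^{-1}x,u^{-1}y)$. Then $\Delta=\sup_ud_u$ is a $G$-invariant metric on $Z$ with $\Delta\ge d$.

\begin{lem}[\cite{Yang}]\label{lem:complete}
The metric $\Delta$ is complete, and $N$ and $W$ are $\Delta$-closed.
\end{lem}

\begin{proof}
A $\Delta$-Cauchy sequence $(z_n)$ has a $d$-limit $z$, and $d_u(z_n,z)\le\sup_{m\ge n}\Delta(z_n,z_m)$ for all $u$. This gives completeness. Let $z'\ne z$. If $z$ is conical, with $g_n$ collapsing to $b$ and $g_nz\to c\ne b$, then $\Delta(z,z')\ge d(b,c)$. If $z$ is bounded parabolic, with $G_zK=Z\setminus\{z\}$ and $K$ compact, then $\Delta(z,z')\ge d(z,K)$. So the complements of $N$ and $W$ consist of isolated points.
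\end{proof}

The goal of this section is the following statement; compare \cite[Theorems 1.1 and 1.6]{Yang}.

\begin{prop}\label{prop:approx}
For every $p\in W$ and $\eps>0$ there is a loxodromic $f$ with $\Delta(p,f^+)<\eps$.
\end{prop}

We need three lemmas. The first two adapt Gerasimov's horosphere construction \cite{Ger09}.

\begin{lem}\label{lem:triangle}
For every $\eta>0$ there is a finite set $F\subset G$ such that $\min\{d_u(v,x),d_v(u,x)\}<\eta$ for all $x\in\hZ$ and all $u,v\in G$ with $v\notin uF$.
\end{lem}

\begin{proof}
We may take $u=1$. If the lemma fails, there are distinct $v_n\in G$ and points $x_n$ with $d(v_n,x_n)\ge\eta$ and $d(v_n^{-1},v_n^{-1}x_n)\ge\eta$. Along a subsequence, $v_n\to a$ and $v_n^{-1}\to b$. The first inequality and \eqref{eq:conv} give $v_n^{-1}x_n\to b$, contradicting the second.
\end{proof}

\begin{lem}\label{lem:return}
For every $p\in W$ and $\eps>0$ there is a loxodromic $f$ with $\Delta(p,fp)\le4\eps$.
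\end{lem}

\begin{proof}
Assume that $\eps<d(1,Z)$, and take $F$ from Lemma~\ref{lem:triangle} with $\eta=\eps/2$. Call $u\in G$ \emph{terminal} if $d_v(u,p)\le2\eps$ for all $v\notin uF$.

First, we claim that for every $x\in G$ there is a terminal $u$ with $d_u(x,p)>\eps$. Put $u_0=x$. If $u_j$ is not terminal, choose $u_{j+1}\notin u_jF$ with $d_{u_{j+1}}(u_j,p)>2\eps$. Lemma~\ref{lem:triangle} gives $d_{u_j}(u_{j+1},p)<\eps/2$. We show by induction on $j\ge k$ that $d_{u_j}(u_k,p)>\eps$. For $j=k$ this follows from $\eps<d(1,Z)$. If it holds for $j$, then $d_{u_j}(u_{j+1},u_k)>\eps/2$. Hence $u_{j+1}\ne u_k$, and $d_{u_{j+1}}(u_j,u_k)<\eps/2$ by Lemma~\ref{lem:triangle}. So $d_{u_{j+1}}(u_k,p)>3\eps/2$, completing the induction. The $u_j$ are therefore distinct elements of $\{u:d_u(x,p)>\eps\}$. This set is finite by Lemma~\ref{lem:basic}(1), applied to $x^{-1}p$. So the process stops, proving the claim.

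Second, we claim that for each $n$ there is $x_n\in G$ whose whole orbit $G_px_n$ lies in the open ball of radius $1/n$ about $p$. Otherwise $G\subseteq G_pK$ for a compact set $K\subseteq\hZ\setminus\{p\}$. Since $G$ accumulates at $p$, the group $G_p$ is infinite, so $p$ is parabolic. Write any $z\in Z\setminus\{p\}$ as $\lim s_jy_j$ with $s_j\in G_p$ and $y_j\in K$. If the $s_j$ took infinitely many values, then along a subsequence $s_j^{\pm1}\to p$, and so $s_jy_j\to p$. Hence they take finitely many values, and $z\in G_p(K\cap Z)$. Thus $p$ is bounded parabolic, contrary to $p\in W$.

Now choose terminal elements $u_n$ with $d_{u_n}(x_n,p)>\eps$. No coset $G_pu$ contains $u_n$ for infinitely many $n$, because $u_n=s_nu$ with $s_n\in G_p$ gives $d_{u_n}(x_n,p)=d_u(s_n^{-1}x_n,p)\to0$. So we may assume that the points $u_n^{-1}p$ are distinct, that $u_n\to b$, and that $u_n^{-1}\to a$. If $b\ne p$, then both $u_n^{-1}x_n$ and $u_n^{-1}p$ tend to $a$, which is impossible. So $b=p$. Also $u_n^{-1}p\to a$, since $p$ is non-conical.

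Fix $m$ so large that $u_m^{-1}p\ne a$ and that
\[
d_v(u_m^{-1}p,u_n^{-1}p)\le4\eps
\]
for all $n\ge m$ and $v\in F$. The same inequality holds for $v\notin F$, since then $d_v(1,u_n^{-1}p)=d_{u_nv}(u_n,p)\le2\eps$ for every $n$. Hence $f_n=u_nu_m^{-1}$ satisfies $\Delta(p,f_np)\le4\eps$. Finally $f_n\to p$ and $f_n^{-1}\to u_ma\ne p$, so $f_n$ is loxodromic for large $n$.
\end{proof}

\begin{lem}\label{lem:closing}
For every $\eps>0$ there is $\eta>0$ with the following property. If $f$ is loxodromic, $z\ne f^-$ and $\Delta(z,fz)<\eta$, then $\Delta(z,f^+)<\eps$.
\end{lem}

\begin{proof}
Otherwise there are loxodromics $f_n$ and points $z_n\ne f_n^-$ with $\eta_n=\Delta(z_n,f_nz_n)\to0$ and $\Delta(z_n,f_n^+)\ge\eps$. After conjugating, $d(z_n,f_n^+)>\eps/2$. Pass to a subsequence that either is constant with fixed points $a,b$, or collapses from $a$ to $b$. In both cases, if $y_n\to y\notin\{a,b\}$, then $f_ny_n$ converges to a point other than $y$.

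Consecutive points of the sequence $(f_n^jz_n)_{j\ge0}$ are at distance at most $\eta_n$, and this sequence tends to $f_n^+$. So the numbers $d(z_n,f_n^jz_n)$ are $\eta_n$-dense in $[0,\eps/2]$. For large $n$ they cannot all lie in two intervals of length $\eps/5$. Hence some $y_n=f_n^jz_n$ is at distance at least $\eps/10$ from both $a$ and $b$. Since $d(y_n,f_ny_n)\le\eta_n$, a convergent subsequence of $(y_n)$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Combine Lemmas~\ref{lem:return} and~\ref{lem:closing}, noting that $p\ne f^-$ because $p$ is non-conical.
\end{proof}

\section{Injective, non-conical limit points}

\begin{theoremA}
If the action on $Z$ is geometrically infinite, then $\{z\in W: |i^{-1}(z)|=1\}$ is a dense $G_\delta$ in $(W,\Delta)$, and every nonempty open subset of $\Lambda$ contains a Cantor set of such points.
\end{theoremA}

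\begin{proof}
Fix a metric on $M$, and let $U_k=\{z\in Z:\operatorname{diam}i^{-1}(z)<1/k\}$. By compactness of $M$, this set is open in $Z$, hence $\Delta$-open. It contains all conical points, by Lemma~\ref{lem:basic}(3).

Given $p\in W$ and $\eps>0$, take $f$ as in Proposition~\ref{prop:approx}. For $n\ge1$ the point $f^np$ lies in $W\setminus\{p\}$, and
\begin{equation}\label{eq:powers}
\Delta(p,f^np)\le\Delta(p,f^+)+\Delta(f^nf^+,f^np)<2\eps .
\end{equation}
In the original topology $f^np\to f^+\in U_k$, so $f^np\in U_k$ for large $n$. Thus the complete metric space $(W,\Delta)$ has no isolated points, and $U_k\cap W$ is open and dense in it. Baire's theorem gives the first assertion.

A nonempty open set $V\subseteq\Lambda$ meets $W$, by minimality. So with the topology of $\Delta$, the set $V\cap W\cap\bigcap_kU_k$ is nonempty, completely metrizable and without isolated points. It therefore contains a Cantor set. On this compact set the topologies of $\Delta$ and $d$ agree.
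\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
One direction is Theorem~\ref{thm:A}. If the action is geometrically finite, then every non-conical limit point is parabolic, and has at least two preimages by \eqref{eq:fiber}.
\end{proof}

To recover \cite[Theorem C]{JKLO}, note that without accidental parabolics there are no parabolic points. So $W=N$, and this set is nonempty when $i$ is not injective.

\section{Entropy of the Cannon--Thurston lamination}

\begin{conv}
For the rest of the paper $G$ is word-hyperbolic and $M=\partial G$. We fix an ordered finite symmetric generating set $S$, and a constant $\delta_0$ such that geodesic triangles in the Cayley graph are $\delta_0$-thin.
\end{conv}

A word in $S$ is \emph{shortlex} if it comes first lexicographically among the shortest words representing the same element. Subwords of shortlex words are shortlex. We identify a shortlex word with the element $g$ that it represents, and write $[1,g]$ for the geodesic that it labels.

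Let $\Sigma\subseteq S^{\mathbb Z}$ consist of the sequences whose finite subwords are all shortlex, and let $\sigma$ be the shift. Each $\xi\in\Sigma$ defines a bi-infinite geodesic by $\xi(0)=1$ and $\xi(n)=\xi(n-1)\xi_n$. Its endpoints $\xi^\pm$ depend continuously on $\xi$. Put
\[
\Sigma_i=\{\xi\in\Sigma:i(\xi^-)=i(\xi^+)\},\qquad \pi(\xi)=i(\xi^-)=i(\xi^+)\quad(\xi\in\Sigma_i).
\]
Then $\Sigma_i$ is a subshift and $\pi(\sigma^n\xi)=\xi(n)^{-1}\pi(\xi)$. The point $\pi(\xi)$ is determined by the past $(\xi_j)_{j\le0}$, and also by the future $(\xi_j)_{j>0}$. This is the property that we exploit.

By the \v{S}varc--Milnor and Morse lemmas, there are $\kappa>0$ and $C\ge\max_{s\in S}|s|$ such that a geodesic word $w$ with $n$ letters has $|w|\ge\kappa n-C$, and
\begin{equation}\label{eq:additive}
|v|+|w|-C\le|vw|\le|v|+|w|\qquad\text{whenever $vw$ is a geodesic word.}
\end{equation}
Let $\mu$ be an ergodic $\sigma$-invariant probability measure on $\Sigma_i$, with entropy $h(\mu)$. By Kingman's theorem, $|\xi(n)|/n$ converges almost everywhere to
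\[
\lambda(\mu)=\inf_n\frac1n\int|\xi(n)|\,d\mu\ge\kappa .
\]
We use the standard properties of Shannon entropy $H$ and mutual information $I$, and the Shannon--McMillan--Breiman theorem; see \cite{Dow}.

\begin{thm}\label{thm:entropy}
If $h(\mu)>0$, then there is a parabolic point $p$ with $\mu(\pi^{-1}(p))>0$ and $h(\mu)\le\omega(G_p)\lambda(\mu)$.
\end{thm}

The idea is to choose two leaves independently, conditioned on sharing a long segment. If they lie in different fibers, the hulls of these fibers overlap in a finite set, and this set locates the midpoint of the segment from one of its ends. On the other hand, the two fibers carry very little information about the segment.

For $z\in Z$, let $T(z)\subseteq G$ be the set of vertices of bi-infinite geodesics with both endpoints in $i^{-1}(z)$. We have $T(gz)=gT(z)$, and $\{z:g\in T(z)\}$ is closed for each $g$. So the sets defined below depend measurably on their arguments.

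\begin{lem}\label{lem:overlap}
If $p\ne q$, then $T(p)\cap T(q)$ is finite.
\end{lem}

\begin{proof}
Suppose that $g_j\in T(p)$ and $g_j\to x\in\partial G$. By thinness of ideal triangles, $g_j$ lies uniformly close to a geodesic ray from $1$ to some $x_j\in i^{-1}(p)$. Then $x_j\to x$, so $i(x)=p$. Hence $T(p)$ and $T(q)$ have no common accumulation point in $\partial G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Write $h=h(\mu)$. We first show that $\pi_*\mu$ has an atom. Suppose that it has none. For each $n$, choose a random pair $(\xi,\xi')$ with law
\[
\sum_w\frac{\mu|_{[w]}\otimes\mu|_{[w]}}{\mu([w])},
\]
where $[w]=\{\xi:\xi_1\cdots\xi_{2n}=w\}$ runs over the cylinders of positive measure. Both $\xi$ and $\xi'$ have law $\mu$, and they are conditionally independent given their common word $w=\xi_1\cdots\xi_{2n}$. Put
\[
p=\pi(\xi),\qquad q=\pi(\xi'),\qquad m=\xi(n),\qquad g=\xi(2n).
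\]
The joint law is absolutely continuous with respect to $\mu\otimes\mu$, so $p\ne q$ almost surely. We consider the two random triples
\begin{equation}\label{eq:triples}
(m,p,q)\qquad\text{and}\qquad(g^{-1}m,\,g^{-1}p,\,g^{-1}q).
\end{equation}

\smallskip\noindent\emph{Step 1: each triple $(m^*,p^*,q^*)$ in \eqref{eq:triples} satisfies $H(m^*\mid p^*,q^*)\ge nh-o(n)$.}
We have $H(w)=2nh+o(n)$, while
\[
H\big(w\mid(\xi_j)_{j\le0}\big)=H\big(w\mid(\xi_j)_{j>2n}\big)=2nh .
\]
The point $p$ is a function of $(\xi_j)_{j\le0}$, and $g^{-1}p=\pi(\sigma^{2n}\xi)$ is a function of $(\xi_j)_{j>2n}$. In either case $I(w;p^*)=o(n)$, and likewise $I(w;q^*)=o(n)$. Conditional independence gives $I(w;q^*\mid p^*)\le I(w,p^*;q^*)=I(w;q^*)$. Hence
\[
I(m^*;p^*,q^*)\le I(w;p^*,q^*)\le I(w;p^*)+I(w;q^*)=o(n).
\]
Since our words are shortlex, $m^*$ determines one half of $w$. So $H(m^*)\ge nh$, and Step 1 follows.

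\smallskip\noindent\emph{Step 2: one of the triples satisfies $H(m^*\mid p^*,q^*)\le\frac34nh+o(n)$.}
Let $z\ne z'$ be such that the finite set $T(z)\cap T(z')$ is nonempty. Let $A(z,z')$ be the set of elements of word length $n$ that lie within $\delta_0$ of $[1,c]$ for at least half of the elements $c\in T(z)\cap T(z')$. The number of elements of word length $n$ within $\delta_0$ of a given geodesic from $1$ is bounded by a constant $B$ independent of $n$. Double counting gives $|A(z,z')|\le2B$.

The set $O=T(p)\cap T(q)$ contains $1$, and $g^{-1}O=T(g^{-1}p)\cap T(g^{-1}q)$. For each $c\in O$, the midpoint $m$ of $[1,g]$ lies within $\delta_0$ of $[1,c]$ or of $g[1,g^{-1}c]$. One of these alternatives holds for at least half of $O$. Therefore, almost surely,
\[
m\in A(p,q)\qquad\text{or}\qquad g^{-1}m\in A(g^{-1}p,g^{-1}q).
\]
So for one of the two triples, $m^*\in A(p^*,q^*)$ with probability at least $1/2$.

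By the Shannon--McMillan--Breiman theorem, there is a non-random set $D$ of at most $e^{3nh/2}$ elements that contains $m^*$ with probability $1-o(1)$. Condition on whether $m^*$ lies in $A(p^*,q^*)$, in $D\setminus A(p^*,q^*)$, or in neither set. The second event has probability at most $1/2$, so
\[
H(m^*\mid p^*,q^*)\le\log3+\log(2B)+\tfrac12\cdot\tfrac32nh+o(1)\cdot n\log|S| .
\]
This proves Step 2. Since $h>0$, the two steps contradict each other for large $n$.

\smallskip
Thus there is a point $p\in Z$ such that $Q=\pi^{-1}(p)$ has positive measure. If $\xi\in Q\cap\sigma^{-n}Q$, then $\xi(n)\in G_p$. By the ergodic theorem, $\mu(Q\cap\sigma^{-n}Q)\ge\mu(Q)^2/2$ for infinitely many $n$. Fix $\eps\in(0,h)$. Outside a set whose measure tends to $0$, we have
\[
\mu([\xi_1\cdots\xi_n])\le e^{-n(h-\eps)}\qquad\text{and}\qquad|\xi(n)|\le n(\lambda(\mu)+\eps).
\]
So for infinitely many $n$, the group $G_p$ has at least $\frac14\mu(Q)^2e^{n(h-\eps)}$ elements $u$ with $|u|\le n(\lambda(\mu)+\eps)$. Letting $\eps\to0$ gives $\omega(G_p)\ge h/\lambda(\mu)$. In particular $G_p$ is infinite. The point $p$ has at least two preimages, so it is non-conical, and hence parabolic.
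\end{proof}

\section{Dimension of the non-conical set}

Throughout this section $Y$ is one of the sets $N$ and $W$. Put $\Sigma_Y=\pi^{-1}(Y)$, and let $\cL_n$ be the set of words with $n$ letters that occur in $\Sigma_Y$. By \cite[Theorem A]{JKLO}, a ray to a point of $i^{-1}(N)$ is asymptotic to $L_i$. We need to know in addition over which points of $Z$ the limiting leaves lie.

\begin{lem}\label{lem:limit}
Let $x\ne y$ in $\partial G$. Let $x_n\in\partial G$ tend to $x$, and let $y_n\in G\cup\partial G$ tend to $y$. Assume one of the following:
\begin{enumerate}
\item[(a)] $y_n\in\partial G$ and $i(x_n)=i(y_n)$ for all $n$;
\item[(b)] $y_n\in G$ and $i(x_n)=y_nz$ for all $n$, where $z\in N$ is fixed.
\end{enumerate}
Then $i(x)=i(y)$ and $\Delta(i(x_n),i(x))\to0$.
\end{lem}

\begin{proof}
Observe that if $g_ny_n\to b\in\partial G$, then $g_ni(x_n)\to i(b)$. In case (a) this is continuity of $i$, and in case (b) it follows from Lemma~\ref{lem:basic}(1) and (2). Taking $g_n=1$ gives $i(x)=i(y)$.

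Suppose that $d(g_ni(x_n),g_ni(x))\ge\eps>0$ along a subsequence. Then $(g_n)$ has no constant subsequence, so we may assume that $g_n\to b$ and $g_n^{-1}\to a$ with $a,b\in\partial G$. If $a\ne x$, then $g_nx_n$ and $g_nx$ both tend to $b$, a contradiction. If $a=x$, then $g_ny_n$ and $g_ny$ both tend to $b$. So $g_ni(x_n)$ and $g_ni(x)=g_ni(y)$ both tend to $i(b)$, again a contradiction.
\end{proof}

\begin{lem}\label{lem:tails}
The set $\Sigma_Y$ is a subshift. If $\zeta_1\zeta_2\cdots$ is an infinite shortlex word converging to $x\in i^{-1}(Y)$, then for each $n$ we have $\zeta_{j+1}\cdots\zeta_{j+n}\in\cL_n$ for all large $j$.
\end{lem}

\begin{proof}
The set $Y$ is $G$-invariant and $\Delta$-closed. So $\Sigma_Y$ is shift-invariant, and it is closed by case (a) of Lemma~\ref{lem:limit}. If the second assertion fails, then some sequence of shifts $\sigma^j\zeta$, with $j\to\infty$, converges to an element $\xi\in\Sigma$ with $\xi_1\cdots\xi_n\notin\cL_n$. Along this sequence $y_j=(\zeta_1\cdots\zeta_j)^{-1}\to\xi^-$ and $y_jx\to\xi^+$. Case (b) of Lemma~\ref{lem:limit} shows that $\xi\in\Sigma_Y$, a contradiction.
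\end{proof}

\begin{prop}\label{prop:upper}
For each $s>\omega_Y$, the set $i^{-1}(Y)$ is covered by the $G$-translates of a set $E$ with $\overline{\dim}_BE\le s/\alpha$. In particular, $\dim_Pi^{-1}(Y)\le\omega_Y/\alpha$.
\end{prop}

\begin{proof}
Every point of $\partial G$ is the limit of an infinite shortlex word, as one sees by taking a limit of finite ones. We may assume that $Y\ne\varnothing$, and then $\Sigma_Y\ne\varnothing$ by Lemma~\ref{lem:tails}. By Theorem~\ref{thm:entropy}, every ergodic measure $\mu$ on $\Sigma_Y$ satisfies $h(\mu)\le\omega_Y\lambda(\mu)$.

For $m\ge1$, consider the locally constant function $\phi(\xi)=-\frac sm|\xi(m)|$ on $\Sigma_Y$. We have $\int\phi\,d\mu\le-s\lambda(\mu)$. The variational principle \cite[Corollary 9.10.1]{Wal} identifies the topological pressure of $\phi$ with the supremum of $h(\mu)+\int\phi\,d\mu$ over ergodic $\mu$. So this pressure is at most $-(s-\omega_Y)\kappa$. By \eqref{eq:additive}, $|\xi(j)^{-1}\xi(j+m)|\le|\xi(j+m)|-|\xi(j)|+C$. Summing over $j$ and telescoping gives
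\[
\sum_{j=0}^{n-1}\phi(\sigma^j\xi)\ge-s|\xi(n)|-smC-\frac{snC}m .
\]
Therefore
\[
\limsup_{n\to\infty}\frac1n\log\sum_{w\in\cL_n}e^{-s|w|}\le-(s-\omega_Y)\kappa+\frac{sC}m,
\]
and the right side is negative for large $m$. So we can fix $n$ with $\theta=e^{sC}\sum_{w\in\cL_n}e^{-s|w|}<1$.

Let $\mathcal C$ be the set of geodesic words that are concatenations of words in $\cL_n$. By \eqref{eq:additive}, $\sum_{w\in\mathcal C}e^{-s|w|}\le\sum_{k\ge0}\theta^k<\infty$. So $\mathcal C$ has $O(e^{st})$ elements with $|w|\le t$. Let $E$ be the set of limits of infinite geodesic words that are concatenations of words in $\cL_n$. Each such word has a prefix $w\in\mathcal C$ with $t\le|w|\le t+nC$, and by the Morse lemma its limit $x$ satisfies $(wo|x)_o\ge t-O(1)$. Hence $E$ is covered by $O(e^{st})$ sets of diameter $O(e^{-\alpha t})$, which gives $\overline{\dim}_BE\le s/\alpha$. Finally, $i^{-1}(Y)\subseteq GE$ by Lemma~\ref{lem:tails}.
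\end{proof}

\begin{theoremB}
We have $\dim\End(L_i)=\dim i^{-1}(N)=\omega_N/\alpha$ and $\dim L_i=2\omega_N/\alpha$.
\end{theoremB}

\begin{proof}
By Lemma~\ref{lem:basic}(3), $\End(L_i)\subseteq i^{-1}(N)$. The upper bounds follow from Proposition~\ref{prop:upper}, since $L_i$ is covered by the countably many sets $gE\times g'E$.

Let $p$ be parabolic, and suppose that $P=G_p$ has $\omega(P)>0$. By \eqref{eq:fiber}, $\End(L_i)$ contains $\partial P$, and $L_i$ contains the complement of the diagonal in $\partial P\times\partial P$. Proposition~\ref{prop:BJ} gives $\dim_H\partial P\ge\omega(P)/\alpha>0$. Moreover $\dim_H(\partial P\times\partial P)\ge2\dim_H\partial P$, whereas the diagonal has dimension $\dim_H\partial P$. This gives the lower bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
We have $\omega_N=0$ exactly when all stabilizers of parabolic points are virtually cyclic. Without accidental parabolics there are no parabolic points. For a discrete action on $\mathbb H^n$ the stabilizers are virtually abelian, and infinite virtually abelian subgroups of hyperbolic groups are virtually cyclic.
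\end{proof}

\section{Dimension of the injective, non-conical set}

\begin{theoremC}
We have $\dim\cI=\dim i^{-1}(W)=\omega_W/\alpha$.
\end{theoremC}

Choose $\delta\ge1$ so that $(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta$ for all $w\in X$ and $x,y,z\in X\cup\partial X$. We use a standard local-to-global estimate.

\begin{lem}\label{lem:chain}
Let $y_0,y_1,\ldots\in X$ and $\beta_0,\beta_1,\ldots\ge0$. Suppose that $(y_{j-1}|y_{j+1})_{y_j}\le\beta_j$ and $d_X(y_{j-1},y_j)>\beta_{j-1}+\beta_j+3\delta$ for all $j\ge1$. Then $(y_l|y_m)_{y_j}\le\beta_j+2\delta$ whenever $l<j<m$.
\end{lem}

\begin{proof}
We show that $(y_l|y_{j+1})_{y_j}\le\beta_j+\delta$, by induction on $j-l$. For $j-l=1$ this holds by hypothesis. Otherwise the inductive assumption gives
\[
(y_l|y_{j-1})_{y_j}=d_X(y_{j-1},y_j)-(y_l|y_j)_{y_{j-1}}>\beta_j+2\delta ,
\]
and the claim follows from $(y_{j-1}|y_{j+1})_{y_j}\le\beta_j$ and hyperbolicity. By symmetry, $(y_m|y_{j+1})_{y_j}>\beta_j+2\delta$ for $m>j$. One more use of hyperbolicity proves the lemma.
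\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \eqref{eq:fiber}, $\cI\subseteq i^{-1}(W)$. So Proposition~\ref{prop:upper} gives the upper bounds. Let $p\in W$ be parabolic, suppose that $P=G_p$ has $\omega(P)>0$, and put $E=E_R(P)$ for some $R$. By Proposition~\ref{prop:BJ}, it suffices to construct a map $\Phi\colon E\to\cI$ with $\dim_H\Phi(E)\ge\dim_HE$.

\smallskip\noindent\emph{Construction.}
Use Proposition~\ref{prop:approx} to choose loxodromics $f_k$ with $\Delta(p,f_k^+)<2^{-k}$. The map $i$ sends $\partial P$ to $p$, and it sends the fixed points of $f_k$ in $\partial G$ to $f_k^\pm\ne p$. By compactness of $X\cup\partial X$, this has two consequences. First,
\[
c_k=\sup\{(ao|f_k^no)_o:a\in P,\ n\in\mathbb Z\}
\]
is finite. Second, there is $T_k\ge k$ such that for all $y,y'\in\partial X$, $a\in P$ and $n\ge1$,
\begin{equation}\label{eq:separate}
\text{if }(ao|y)_o\ge T_k\text{ and }(f_k^no|y')_o\ge T_k,\text{ then }i(y)\ne i(y').
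\end{equation}
Put $c_0=0$, and fix a positive power $b_k$ of $f_k$ with $|b_k|\ge T_k+2c_k+10\delta$. Only now choose times $0=t_0<t_1<\cdots$ with
\[
t_k-t_{k-1}\ge2R+2T_k+2c_k+2c_{k-1}+10\delta .
\]
One further lower bound on the $t_k$ will be imposed below.

For $x\in E$, fix a geodesic ray $\rho_x$ from $o$ to $x$ and elements $u(x,t)\in P$ with $d_X(u(x,t)o,\rho_x(t))\le R$ and $u(x,0)=1$. Define
\[
u_k=u(x,t_k),\qquad a_k=u_{k-1}^{-1}u_k\in P,\qquad w_k=a_1b_1\cdots a_kb_k,\qquad v_k=w_{k-1}a_k ,
\]
with $w_0=1$. The number $|a_k|$ differs from $t_k-t_{k-1}$ by at most $2R$. So Lemma~\ref{lem:chain} applies to the points $y_{2k-1}=v_ko$ and $y_{2k}=w_ko$, with $\beta_{2k-1}=\beta_{2k}=c_k$. It gives
\begin{equation}\label{eq:progress}
0\le d_X(o,y_j)+d_X(y_j,y_{j+1})-d_X(o,y_{j+1})\le2\beta_j+4\delta .
\end{equation}
Hence $d_X(o,y_j)$ is increasing, and $d_X(o,y_{2k-1})\ge2T_k+2c_k+6\delta$. It follows that $(y_j|y_m)_o\ge2T_k$ for $j\in\{2k-1,2k\}$ and $m>j$. So $(y_j)$ converges to a point $\Phi(x)\in\partial X$.

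\smallskip\noindent\emph{The point $i(\Phi(x))$ lies in $W$.}
Since $a_k$ fixes $p$, the estimate \eqref{eq:powers} gives
\[
\Delta(w_{k-1}p,w_kp)=\Delta(p,b_kp)<2^{1-k}.
\]
By Lemma~\ref{lem:complete}, $w_kp$ converges to a point of $W$. By Lemma~\ref{lem:basic}, $w_k\to i(\Phi(x))$ in $\hZ$ and $d(w_k,w_kp)\to0$. So that point is $i(\Phi(x))$.

\smallskip\noindent\emph{The point $i(\Phi(x))$ has only one preimage.}
For $m>2k$, Lemma~\ref{lem:chain} gives $(y_{2k}|y_m)_{y_{2k-1}}\ge|b_k|-c_k-2\delta$. Letting $m\to\infty$ and translating by $v_k^{-1}$, we get
\[
(b_ko\,|\,v_k^{-1}\Phi(x))_o\ge|b_k|-c_k-3\delta\ge T_k .
\]
Now let $x'\in\partial X$ be different from $\Phi(x)$. Then $(y_{2k-1}|x')_o$ is bounded as $k\to\infty$, so $(o|x')_{y_{2k-1}}\ge2T_k-O(1)$. Also $(y_{2k-2}|o)_{y_{2k-1}}\ge|a_k|-c_{k-1}-2\delta\ge2T_k$. Therefore
\[
(a_k^{-1}o\,|\,v_k^{-1}x')_o=(y_{2k-2}|x')_{y_{2k-1}}\ge2T_k-O(1),
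\]
which is at least $T_k$ for large $k$. By \eqref{eq:separate} and equivariance, $i(x')\ne i(\Phi(x))$. Thus $\Phi(E)\subseteq\cI$.

\smallskip\noindent\emph{The dimension does not drop.}
Call a constant \emph{admissible} if it is independent of $x$ and of the choice of the times $t_j$; it may depend on $k$. Let $\rho'$ be any geodesic ray from $o$ to $\Phi(x)$. By Lemma~\ref{lem:chain}, the points $y_{2k-1}$ and $y_{2k}$ lie within $c_k+O(\delta)$ of $\rho'$. By \eqref{eq:progress}, their distances from $o$ differ from $t_k$ by at most $\sum_{j\le k}(2R+|b_j|+4c_j+8\delta)$. So both lie within an admissible distance of $\rho'(t_k)$.

Put $\gamma_k=w_{k-1}u_{k-1}^{-1}$, so that
\begin{equation}\label{eq:gamma}
\gamma_1=1,\qquad\gamma_{k+1}=\gamma_ku_kb_ku_k^{-1}.
\end{equation}
The segment $\gamma_k\rho_x([t_{k-1},t_k])$ has its endpoints within $R$ of $y_{2k-2}$ and $y_{2k-1}$. Geodesics of equal length with nearby endpoints fellow-travel synchronously. Hence there is an admissible constant $r_k$ such that
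\begin{equation}\label{eq:track}
d_X\big(\gamma_ku(x,t)o,\ \rho'(t)\big)\le r_k\qquad\text{for }t\in[t_{k-1},t_k].
\end{equation}

Let $B\subseteq\Phi(E)$ have diameter at most $e^{-\alpha t}$, where $t\in[t_{k-1},t_k]$. All rays from $o$ to points of $B$ stay within a uniform distance of one another up to time $t$. By \eqref{eq:track} and properness of the action, as $x$ ranges over $\Phi^{-1}(B)$ the tuple
\[
\big(\gamma_1u_1,\ \ldots,\ \gamma_{k-1}u_{k-1},\ \gamma_ku(x,t)\big)
\]
takes at most $K_k$ values, where $K_k$ is admissible. By \eqref{eq:gamma}, this tuple determines in turn $u_1,\gamma_2,u_2,\ldots,\gamma_k$ and $u(x,t)$. The points $x$ with a given value of $u(x,t)$ form a set of diameter $O(e^{-\alpha t})$. So $\Phi^{-1}(B)$ is covered by $K_k$ sets of diameter $O(e^{-\alpha t})$, with an implied constant independent of $k$.

Since $K_k$ is admissible, we may require that $t_{k-1}\ge k\log K_k$ for all $k\ge2$. Then $K_k\le e^{t/k}$ for $t\in[t_{k-1},t_k]$. Consequently, for every $\eta>0$ and all small $r$, the preimage of a set of diameter at most $r$ is covered by $r^{-\eta}$ sets of diameter $O(r)$. Pulling back covers shows that $\dim_HE\le\dim_H\Phi(E)+\eta$. Letting $\eta\to0$ completes the proof.
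\end{proof}

\appendix
\section{An example of positive dimension}\label{s:example}

Let $G$ be the free group on $a,b,c$, let $X$ be its Cayley tree, and take $\alpha=1$. Define an endomorphism $\psi$ by $\psi(a)=a$, $\psi(b)=b$ and $\psi(c)=cacbc$. It takes reduced words to reduced words, so it is injective. Put $H_n=\psi^n(G)$.

The Stallings graph of $H_1$ has two loops $a,b$ at a vertex $0$, and a cycle through $0,1,2,3,4$ labeled $cacbc$. The off-diagonal edges of its fiber product with itself form two disjoint paths, namely
\[
(4,2),\ (0,3),\ (0,4),\ (1,0),\ (2,0),\ (3,1)
\]
and the path obtained by exchanging the coordinates. There are no cycles, so $H_1$ is malnormal in $G$. Hence $H_n$ is malnormal in $H_{n-1}$, and therefore in $G$. The distinct translates of $\partial H_n$ are then disjoint and have diameters tending to zero. Collapsing each of them defines a closed invariant equivalence relation $\sim_n$ on $\partial G$.

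Let $i\colon\partial G\to Z$ be the quotient by the intersection of the relations $\sim_n$. The space $Z$ is compact and metrizable, and collapsing sequences on $\partial G$ descend to it. The action on $Z$ is minimal, and it is non-elementary because $Z$ maps onto the infinite space $\partial G/{\sim_1}$. The set $\bigcap_n\partial H_n$ is the fiber over a point $p$, whose stabilizer is $P=\bigcap_nH_n=\langle a,b\rangle$. Since this fiber has more than one point, $p$ is parabolic. The fiber also contains $x=\lim\psi^n(c)$, which is not in $\partial P$.

Suppose that $p$ were bounded. Fibers of $i$ have empty interior, since otherwise finitely many of them would cover $\partial G$. So we could write $x=\lim s_ny_n$, with $s_n\in P$ and with $y_n$ in a compact set disjoint from $i^{-1}(p)$. The sequence $(s_n)$ would have no constant subsequence, and \eqref{eq:conv} would give $x\in\partial P$. Thus $p$ is unbounded, and Theorem~\ref{thm:C} gives $\dim\cI\ge\omega(P)=\log3$.

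\end{document}
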